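# A short proof of the sequential delta method, with the exact condition on short subsamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volgushev and Shao extended the functional delta method to estimators computed on all subsamples at once. We prove their theorem using only the definition of the Hadamard derivative, one short deterministic lemma, and the portmanteau theorem. Their condition on short subsamples, as printed in 2013, lacks a normalising factor, and an i.i.d. example shows that it is insufficient. With the factor restored, we show that the condition is necessary as well as sufficient.

## 1. Introduction

Let $\hat y_n(s,t)$ estimate $x$ from the part of a sample between the fractions $s$ and $t$, where $(s,t)\in\Delta=\{0\le s\le t\le 1\}$. For a functional $\phi$ and a rate $\alpha_n\to\infty$, put

$$
Y_n(s,t)=\alpha_n(t-s)\big(\hat y_n(s,t)-x\big),\qquad
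V_n(s,t)=\alpha_n(t-s)\big(\phi(\hat y_n(s,t))-\phi(x)\big).
$$

Suppose that $\phi$ has a Hadamard derivative $\phi'$ at $x$, and that $Y_n\rightsquigarrow Y$, where $Y$ has continuous paths with values in the tangent set. The main theorem of Volgushev and Shao [6, Theorem 2.7] states that $V_n\rightsquigarrow\phi'\circ Y$ on a compact set $K\subset\Delta$ in two situations. The first is $\inf_K(t-s)>0$. The second is

$$
\sup_{(s,t)\in K,\ t-s\le k_n}(t-s)\,\|\phi(\hat y_n(s,t))\|=o_{P^*}(1)\quad\text{for every }k_n\to0. \tag{A3}
$$

**A necessary correction.** With (A3) exactly as printed, the second assertion is false. It fails for the square of an i.i.d. sample mean (Section 5). In the proof in [6], a factor $\alpha_n$ is dropped from the second term of the bound on $\|A_{i,n}-\mathbb V_n\|$. The repair is to write $\alpha_n(t-s)$ for $t-s$ in both places:

$$
\sup_{(s,t)\in K,\ \alpha_n(t-s)\le k_n}\alpha_n(t-s)\,\|\phi(\hat y_n(s,t))\|=o_{P^*}(1)\quad\text{for every }k_n\to0. \tag{A3*}
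$$

We prove that (A3\*) is *equivalent* to the conclusion. Our theorem therefore contains the first assertion unchanged, and the second in every case in which it is true. Quotations and numbering refer to the 2013 arXiv text of [6]. I have not compared it with the journal version, and I claim no priority for noticing the missing factor.

**Previous proofs.** The only earlier argument I know for the general theorem is that of [6]. It has five parts.

1. A differentiability theorem for the map that $\phi$ induces on a space of paths (Theorem 2.18).
2. The functional delta method for that map, applied on $\{t-s\ge 1/i\}$.
3. A local Lipschitz bound for $\phi$ at $x$ (Lemma B.1).
4. The construction of a sequence $\gamma_n\to0$ such that $\hat y_n$ is uniformly consistent on $\{t-s\ge\gamma_n/\alpha_n\}$ (Lemma B.2).
5. A three-term remainder estimate, combined with an approximation theorem from [1] to let $i\to\infty$.

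Related results stay away from short subsamples. Grønneberg and Hjort [3, Lemma 1] treat the first $\lfloor nt\rfloor$ observations of an i.i.d. sequence for $t\ge1$. Dette, Kokot and Volgushev [2] use a sequential delta method for $t\in[\varepsilon,1]$.

**What is new.** We follow a single worst index $(s_n,t_n)$ and consider the limit in $[0,\infty]$ of its effective rate $\alpha_n(t_n-s_n)$. If the limit is infinite, the definition of the derivative applies, even when $t_n-s_n\to0$. If it is finite and positive, continuity of $\phi$ at $x$ suffices. If it is zero, (A3\*) applies.

This removes the Lipschitz bound, the sequence $\gamma_n$, the approximating processes and the remainder estimate. No delta method is invoked. The whole proof of convergence is Section 3. We also obtain the necessity of (A3\*) and the optimal threshold for discarding short subsamples (Section 4).

Two standard devices are borrowed. Passing to a convergent sequence of worst indices is the argument of [6, Theorem 2.18]. The closed sets $C_m$ in Section 3 come from the usual proof of the extended continuous mapping theorem [4, Theorem 18.11]. Both arguments are written out in full.

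## 2. The theorem

Let $D,E$ be normed spaces, let $x\in D_\phi\subset D$, and let $\phi:D_\phi\to E$. Let $K$ be a compact metric space, let $w:K\to[0,\infty)$ be continuous, and let $0<\alpha_n\to\infty$. For $\kappa\in K$, let $\hat y_n(\kappa)$ be an arbitrary map from a probability space $\Omega_n$ into $D_\phi$. Define, as functions on $K$,

$$
r_n=\alpha_n w,\qquad Y_n=r_n(\hat y_n-x),\qquad V_n=r_n\big(\phi(\hat y_n)-\phi(x)\big).
$$

With the convention $\sup\emptyset=0$, put

$$
M_n(c)=\sup_{\kappa:\ r_n(\kappa)\le c} r_n(\kappa)\,\|\phi(\hat y_n(\kappa))\|.
$$

The setting of [6] is the case where $K\subset\Delta$, $w(s,t)=t-s$, and $D,E$ are finite products of $\ell^\infty$ spaces.

Write $\|f\|_K=\sup_\kappa\|f(\kappa)\|$, and give functions on $K$ the metric $d(f,g)=\min(1,\|f-g\|_K)$. On bounded functions this is the usual uniform topology. Using $d$ spares us the assumption that $V_n$ is bounded.

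Weak convergence is in the Hoffmann-Jørgensen sense, and $P^*$ denotes outer probability. The only result cited in the proof of the theorem is the following.

**Portmanteau theorem** [5, Theorem 1.3.4]. *Let $Z_n$ be arbitrary maps into a metric space, and let $Z$ be Borel measurable. Then $Z_n\rightsquigarrow Z$ if and only if $\limsup_n P^*(Z_n\in F)\le P(Z\in F)$ for every closed set $F$.*

We make three assumptions.

**(C)** There are a set $T\subset D$ containing $0$ and a continuous map $\phi':T\to E$ such that, for all $y_n\in D_\phi$ and $\rho_n\to\infty$,

$$
\rho_n(y_n-x)\to v\in T\quad\Longrightarrow\quad\rho_n\big(\phi(y_n)-\phi(x)\big)\to\phi'(v).
$$

**(W)** $Y_n\rightsquigarrow Y$ for a Borel measurable $Y$.

**(A)** Almost surely, $Y$ belongs to the set $S$ of continuous maps $K\to T$.

The hypotheses of [6] imply these. Condition (C) is the definition of Hadamard differentiability tangentially to $T$, with step size $1/\rho_n$ and without the requirement of linearity. Condition (W) is theirs, restricted to $K$. Their (A2) says that $Y$ is almost surely $T$-valued. Their (A1) says that the modulus of continuity of $Y$ tends to zero in probability. The modulus is monotone, so it then tends to zero almost surely, which gives (A).

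Set $Y=0$ on the exceptional null set and define $V=\phi'\circ Y$. This map is Borel measurable because $h\mapsto\phi'\circ h$ is continuous on $S$. Indeed, if $h_n\to h$ in $S$ and $\kappa_n\to\kappa$, then $\phi'(h_n(\kappa_n))$ and $\phi'(h(\kappa_n))$ have the same limit, and compactness of $K$ gives uniform convergence.

**Theorem.** *Assume (C), (W) and (A). Then $V_n\rightsquigarrow V$ if and only if*

$$
M_n(k_n)\to0\ \text{ in outer probability, for every positive sequence }k_n\to0. \tag{A3*}
$$

If $\inf_K w>0$, then $M_n(k_n)=0$ for large $n$. This gives the first assertion of [6, Theorem 2.7].

Also, $M_n(k_n)\le k_n\|\phi(\hat y_n)\|_K$. Hence (A3\*) holds whenever $\|\phi(\hat y_n)\|_K=O_{P^*}(1)$, which is the criterion used to verify (A3) in [6, Remarks 2.6 and 2.15].

## 3. Proof of convergence

Taking $y_n=x$ in (C) shows that $\phi'(0)=0$. Moreover, $\phi$ is continuous at $x$: given $y_n\to x$, apply (C) with $\rho_n=(\|y_n-x\|+1/n)^{-1/2}$ and $v=0$.

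**Lemma.** *Let $c>0$. Along a subsequence, fix outcomes $\omega_n\in\Omega_n$ at which $Y_n$ converges uniformly to some $h\in S$. Then, at these outcomes,*

$$
\limsup_n\|V_n-\phi'\circ h\|_K\le\limsup_n M_n(c).
$$

*Proof.* Otherwise there is a number $b>\limsup_n M_n(c)$ and, along a further subsequence, points $\kappa_n\in K$ with

$$
\|V_n(\kappa_n)-\phi'(h(\kappa_n))\|>b. \tag{1}
$$

Write $\rho_n=r_n(\kappa_n)$ and $y_n=\hat y_n(\kappa_n)$, so that $V_n(\kappa_n)=\rho_n(\phi(y_n)-\phi(x))$. By compactness we may assume that $\kappa_n\to\kappa\in K$ and $\rho_n\to\rho\in[0,\infty]$. With $v=h(\kappa)\in T$, we have

$$
\rho_n(y_n-x)=Y_n(\kappa_n)\to v,\qquad \phi'(h(\kappa_n))\to\phi'(v).
$$

If $\rho<\infty$, then $w(\kappa)=\lim\rho_n/\alpha_n=0$. In that case every $Y_n(\kappa)$ is zero, so $v=0$ and $\phi'(v)=0$. Now there are three cases.

- If $\rho=\infty$, then $V_n(\kappa_n)\to\phi'(v)$ by (C).
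- If $0<\rho<\infty$, then $y_n\to x$, so $V_n(\kappa_n)\to0$ by continuity of $\phi$ at $x$.
- If $\rho=0$, then for large $n$ we have $\|V_n(\kappa_n)\|\le M_n(c)+\rho_n\|\phi(x)\|=M_n(c)+o(1)$.

Each case contradicts (1). ∎

*Proof that (A3\*) implies $V_n\rightsquigarrow V$.* Fix a nonempty closed set $F$ and $\varepsilon>0$. There is a $c>0$ with

$$
\limsup_n P^*(M_n(c)>\varepsilon)\le\varepsilon. \tag{2}
$$

Otherwise we could choose $n_1<n_2<\cdots$ with $P^*(M_{n_j}(1/j)>\varepsilon)>\varepsilon$. This would contradict (A3\*) for a null sequence with $k_{n_j}=1/j$.

Define

$$
A_n=\{V_n\in F,\ M_n(c)\le\varepsilon\}\subset\Omega_n,\qquad
C_m=\overline{\bigcup_{n\ge m}Y_n(A_n)},\qquad C=\bigcap_m C_m .
$$

Every $h\in C$ is the limit, along a subsequence, of paths $Y_n(\omega_n)$ with $\omega_n\in A_n$. If also $h\in S$, the Lemma gives $d(\phi'\circ h,F)\le\varepsilon$. Thus $Y\in C$ implies $d(V,F)\le\varepsilon$.

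The closed sets $C_m$ decrease to $C$, and $A_n\subset\{Y_n\in C_m\}$ for $n\ge m$. By (2), (W) and the portmanteau theorem,

$$
\limsup_n P^*(V_n\in F)\le\varepsilon+\inf_m P(Y\in C_m)=\varepsilon+P(Y\in C)\le\varepsilon+P\big(d(V,F)\le\varepsilon\big).
$$

As $\varepsilon\downarrow0$, the right side tends to $P(V\in F)$. Hence $V_n\rightsquigarrow V$. ∎

The proof uses neither linearity of $\phi'$ nor tightness or separability of $Y$. In particular, it covers functionals that are only directionally Hadamard differentiable.

## 4. Necessity and optimal trimming

Both results of this section rest on one observation. Suppose that $Z_n\rightsquigarrow Z$, that $Z$ has continuous paths, and that every $Z_n$ vanishes on $\{w=0\}$. Then

$$
\sup_{w\le\delta_n}\|Z_n\|\to0\ \text{ in outer probability, whenever }\delta_n\to0. \tag{3}
$$

To see this, note that the functions vanishing on $\{w=0\}$ form a closed set. By the portmanteau theorem, $Z$ lies in this set almost surely. Continuity and compactness then give $\sup_{w\le\delta}\|Z\|\to0$ almost surely as $\delta\downarrow0$. For fixed $\varepsilon,\delta>0$, the portmanteau theorem also gives

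$$
\limsup_n P^*\Big(\sup_{w\le\delta_n}\|Z_n\|\ge\varepsilon\Big)\le P\Big(\sup_{w\le\delta}\|Z\|\ge\varepsilon\Big).
$$

Letting $\delta\downarrow0$ proves (3).

*Proof that $V_n\rightsquigarrow V$ implies (A3\*).* By the triangle inequality,

$$
M_n(k_n)\le\sup_{w\le k_n/\alpha_n}\|V_n\|+k_n\|\phi(x)\|.
$$

Apply (3) with $Z_n=V_n$. This completes the proof of the Theorem. ∎

Volgushev and Shao observe that no condition on short subsamples is needed if those with $t-s<\alpha_n^{-\gamma}$ are discarded, for some $\gamma\in(0,1)$ [6, Remark 2.8]. The Theorem gives the endpoint $\gamma=1$ as well.

**Corollary.** *Assume (C), (W) and (A). If $\delta_n\to0$ and $\liminf_n\alpha_n\delta_n>0$, then $V_n\mathbf 1\{w\ge\delta_n\}\rightsquigarrow V$.*

*Proof.* Replace $\hat y_n$ by $x$ on $\{w<\delta_n\}$, which turns $V_n$ into the trimmed process. By (3), this changes $Y_n$ uniformly by $o_{P^*}(1)$. Such a change preserves weak convergence [5, Lemma 1.10.2], so (W) still holds. If $k_n\to0$, then eventually $k_n<\alpha_n\delta_n$, and the modified estimators satisfy $M_n(k_n)\le k_n\|\phi(x)\|$. So (A3\*) holds and the Theorem applies. ∎

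The order $1/\alpha_n$ cannot be lowered in general. Suppose that $0<\delta_n\le1$ and $\alpha_n\delta_n\to0$. Take $K=[0,1]$, $w(t)=t$, $x=0$, $\phi(y)=y^2$, and

$$
\hat y_n(t)=(\alpha_n\delta_n)^{-1/2}\,\mathbf 1\{t=\delta_n\}.
$$

Then $\|Y_n\|_K=(\alpha_n\delta_n)^{1/2}\to0$, so $Y=V=0$. However, $V_n(\delta_n)=1$ for all $n$.

## 5. The printed condition (A3) is insufficient

Let $X_1,X_2,\dots$ be i.i.d. with $P(X_1>u)=u^{-3}$ for $u\ge1$. Then $x=EX_1=3/2$ and $EX_1^2=3$. The maximum $L_n=\max_{i\le n}X_i$ satisfies

$$
P(L_n\le un^{1/3})\to\exp(-u^{-3}),\qquad u>0. \tag{4}
$$

Take $D=E=T=\mathbb R$, $K=\Delta$, $\alpha_n=\sqrt n$ and $\phi(y)=y^2$. Condition (C) clearly holds. Let $\hat y_n(s,t)$ be the mean of the $X_i$ with $\lfloor ns\rfloor<i\le\lfloor nt\rfloor$, and let it be zero for an empty block. This is the standard subsample estimator of [6]. The block size $m=\lfloor nt\rfloor-\lfloor ns\rfloor$ satisfies $|n(t-s)-m|<1$.

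*Conditions (W), (A1) and (A2) of [6] hold.* Put $W_n(t)=n^{-1/2}\sum_{i\le nt}(X_i-x)$. Then

$$
\big|Y_n(s,t)-W_n(t)+W_n(s)\big|=n^{-1/2}\,|n(t-s)-m|\,|\hat y_n(s,t)-x|\le n^{-1/2}(L_n+x).
$$

By (4), this bound tends to zero in probability. Donsker's theorem gives $W_n\rightsquigarrow\sigma B$ in the uniform norm, where $B$ is Brownian motion and $\sigma^2=3/4$. Hence $Y_n\rightsquigarrow Y$ with $Y(s,t)=\sigma(B(t)-B(s))$, a centred process with continuous paths.

*Condition (A3) holds.* Put $Q_n(t)=n^{-1}\sum_{i\le nt}X_i^2$. If $m\ge1$, then $t-s\le2m/n$, so Jensen's inequality gives

$$
(t-s)\,\hat y_n(s,t)^2\le2\big(Q_n(t)-Q_n(s)\big).
$$

This also holds when $m=0$. By the strong law and the monotonicity of $Q_n$, we have $\sup_{t\in[0,1]}|Q_n(t)-3t|\to0$ almost surely. The supremum in (A3) is therefore at most $6k_n+o(1)$ almost surely.

*The conclusion fails.* Blocks with one observation give

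$$
\|V_n\|_\Delta\ge\max_{i\le n}V_n\Big(\frac{i-1}{n},\frac in\Big)=\frac{L_n^2-x^2}{\sqrt n}.
$$

By (4), the right side tends to infinity in probability. So $V_n$ does not converge weakly to $V=2xY$, whose paths are bounded.

## References

1. A. Bücher, H. Dette and S. Volgushev, New estimators of the Pickands dependence function and a test for extreme-value dependence. *Ann. Statist.* 39 (2011), 1963–2006.
2. H. Dette, K. Kokot and S. Volgushev, Testing relevant hypotheses in functional time series via self-normalization. arXiv:1809.06092.
3. S. Grønneberg and N. L. Hjort, On the errors committed by sequences of estimator functionals. *Math. Methods Statist.* 20 (2011); arXiv:2602.23021.
4. A. W. van der Vaart, *Asymptotic Statistics*. Cambridge University Press, 1998.
5. A. W. van der Vaart and J. A. Wellner, *Weak Convergence and Empirical Processes*. Springer, 1996.
6. S. Volgushev and X. Shao, A general approach to the joint asymptotic analysis of statistics from sub-samples. arXiv:1305.5618 (2013). Journal version: *Electron. J. Stat.* 8 (2014).
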